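\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{complement}[theorem]{Complement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Bif}{\operatorname{Bif}}
\newcommand{\Poly}{\operatorname{Poly}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}
\title{Which connectedness loci are universal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
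\maketitle

\begin{abstract}
McMullen proved that small Mandelbrot sets are dense in the bifurcation locus of every holomorphic family of rational maps. We determine what becomes of this theorem when several critical points bifurcate and interact. In any family, copies of connectedness loci of compositions of $k$ unicritical polynomials accumulate on the whole support of the $k$-th bifurcation current. In the spaces of all polynomials and of all rational maps, we find exactly which hybrid classes are universal: they are compositions of quadratic polynomials. In particular the cubic connectedness locus is not universal. We deduce that, in these spaces, the support of the $k$-th bifurcation current is the closure of the set of maps having a parabolic cycle with $k$ cycles of petals.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

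Douady and Hubbard introduced polynomial-like maps in \cite{DH} and used them to explain why the Mandelbrot set $\mathcal M$ is seen in families that have no apparent relation with $z^2+c$. McMullen then showed that this always happens.

\begin{theorem}[McMullen \cite{Mc2}]
In a holomorphic family of rational maps, every open set that meets the bifurcation locus contains a copy of the connectedness locus of the family $z^D+c$, for some $D\geq 2$.
\end{theorem}

This statement involves one critical point. The parameters where $k$ critical points bifurcate independently form a smaller set $\Bif_k$, the support of the $k$-th power of the bifurcation current; see \cite{DeM,BB,DF} and the survey \cite{Du2}. In the space of all polynomials or of all rational maps of a given degree, the last non-empty set $\Bif_k$ is the support of the bifurcation measure. It is the usual analogue of $\partial\mathcal M$.

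Gauthier \cite{Ga} extended McMullen's theorem to these sets. Under a condition on the critical points, satisfied by the two spaces above, he found copies of the product $\mathcal M^k$ near every point of $\Bif_k$. In such a copy each critical point has a small Julia set of its own, so the critical points do not interact.

Connectedness loci in higher degree are not products. They contain, for instance, degenerate parabolic points, which need several critical points in the same small Julia set. Milnor's mapping schemes \cite{Mi1} list the possible interactions. For two critical points in one cycle of small Julia sets there are two: the cubic polynomials, and the compositions $(z^2+a)^2+b$.

\medskip
\noindent\textbf{Question}: Are these connectedness loci universal, as the Mandelbrot set is? More precisely, which polynomials occur as renormalizations near every point of the support of the bifurcation measure?
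\medskip

We answer this question. The cubic family and the family $(z^2+a)^2+b$ turn out to behave in opposite ways.

One difficulty is to show that a small copy contains \emph{every} hybrid class. With one critical point this follows from the continuity of straightening and a degree argument. When critical points interact, straightening is in general discontinuous \cite{DH,In}. For copies defined combinatorially in the space of all polynomials, bijectivity has been studied with external rays and puzzles by Inou and Kiwi \cite{IK} and by Shen and Wang \cite{SW}. These tools are not available in an arbitrary family of rational maps. We use a fixed point argument in a Banach space instead.

\subsection{Summary of results}

Theorem~\ref{thm:main} holds in every holomorphic family of rational maps. Given any way of arranging $k$ critical points in cycles, it provides near each point of $\Bif_k$ a copy of a connectedness locus with this arrangement. After a holomorphic change of parameter, the copy is as close as we wish to its model.

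Theorem~\ref{thm:class} concerns the spaces $\Poly_d$ and $\Rat_d$. The polynomials that are universal there are exactly the compositions of at most $d-1$, respectively $2d-2$, quadratic polynomials. No cubic polynomial is universal, not even in the space of cubic polynomials.

The sets $\Bif_k$ have been described by means of $k$ neutral cycles or of $k$ preperiodic critical points \cite{BB,DF,BE,Du1,Ga}. Theorem~\ref{thm:parab} describes them by means of a single cycle, parabolic and degenerate to order $k$.

\section{Definitions and main results}

We write $\D_r$ for the disk $|z|<r$ and $\|\cdot\|$ for supremum norms.

\subsection{Bifurcation currents}

Let $(f_\lambda)_{\lambda\in\Lambda}$ be a holomorphic family of rational maps of degree $d\geq2$, parametrized by a connected complex manifold. Its bifurcation current is $T=dd^c\mathcal L$, where $\mathcal L(\lambda)$ is the Lyapunov exponent of the measure of maximal entropy of $f_\lambda$. The function $\mathcal L$ is continuous and plurisubharmonic. So the powers $T^k$ are defined, and they give no mass to proper analytic subsets. We set
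\[\Bif_k=\operatorname{supp}T^k.\]

We call \emph{full families} the space $\Poly_d$ of monic centred polynomials of degree $d$ and the space $\Rat_d$ of rational maps of degree $d$. We put $\kappa=d-1$ in the first case and $\kappa=2d-2$ in the second. The support of the bifurcation measure is $\Bif_\kappa$.\footnote{For $\Rat_d$ the measure lives on the moduli space, and $\Bif_\kappa$ is the preimage of its support.} For $\Poly_d$ we work in $\C$: the point $\infty$ is not counted as a critical point and belongs to none of the domains below.

\subsection{Renormalizations}

\begin{definition}
A \emph{renormalization of period $n$} of $f$ is a polynomial-like restriction $f^n:U'\to U$, of degree at least $2$, whose filled Julia set $K$ is connected. It is \emph{primitive} if the sets $f^j(K)$, $0\leq j<n$, are pairwise disjoint.
\end{definition}

A \emph{hybrid equivalence} is a quasiconformal conjugacy between neighbourhoods of the filled Julia sets whose $\bar\partial$-derivative vanishes almost everywhere on the filled Julia set. Every renormalization is hybrid equivalent to a polynomial, unique up to affine conjugacy \cite{DH}.

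\begin{definition}
A polynomial $g$ of degree at least $2$ with connected Julia set is \emph{universal} for a full family if every open set that meets $\Bif_\kappa$ contains maps having primitive renormalizations, of arbitrarily large periods, that are hybrid equivalent to $g$.
\end{definition}

\subsection{Schemes and their connectedness loci}

A \emph{scheme} is a pair $(\sigma,D)$, where $\sigma$ is a permutation of $\{1,\dots,k\}$ and $D=(D_1,\dots,D_k)$ is a list of integers $D_i\geq2$. Take $k$ copies of $\C$. For $\xi\in\C^k$, let $P_\xi$ map the $i$-th copy to the $\sigma(i)$-th one by
\[P_{\xi,i}(w)=w^{D_i}+\xi_i.\]
Let $K_i(\xi)$ be the set of points of the $i$-th copy whose orbit is bounded. The \emph{return map} at $i$ is the composition of the $P_{\xi,j}$ along the cycle of $i$. It is a monic centred polynomial with filled Julia set $K_i(\xi)$. The \emph{connectedness locus} is
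\[\CC(\sigma,D)=\{\xi\in\C^k\mid 0\in K_i(\xi)\text{ for all }i\}.\]
Equivalently, all return maps have connected Julia sets. If $\sigma=\id$ and all $D_i=2$, this is $\mathcal M^k$. If $k=2$, $\sigma$ is the transposition and $D=(2,2)$, this is the connectedness locus of $(w^2+\xi_1)^2+\xi_2$.

As for $\mathcal M$, a point with $|w|>2$ and $|w|\geq\|\xi\|$ escapes. Hence for $\xi\in\CC(\sigma,D)$,
\begin{equation}\label{eq:K}
\|\xi\|\leq2,\qquad K_i(\xi)\subset\ov{\D}_2,\qquad K_i(\xi)\not\subset\D_1.
\end{equation}
The last property holds because $K_i(\xi)$ is compact and has capacity $1$.

\begin{definition}
An \emph{$\eps$-copy} of $\CC(\sigma,D)$ in an open set $W\subset\Lambda$ consists of a holomorphic embedding $E$ of the polydisk $\Delta=\D_4^k$ in $W$ and of an injective map $\iota:\CC(\sigma,D)\to\Delta$ such that, for every $\xi\in\CC(\sigma,D)$:
\begin{itemize}
\item $\|\iota(\xi)-\xi\|\leq\eps$;
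\item for each $i$, the map $f_{E(\iota(\xi))}$ has a primitive renormalization, of period at least $1/\eps$, that is hybrid equivalent to the return map of $P_\xi$ at $i$.
\end{itemize}
\end{definition}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Consider a holomorphic family of rational maps, an open set $W$ that meets $\Bif_k$ and a permutation $\sigma$ of $\{1,\dots,k\}$. There exists $D$ such that $W$ contains an $\eps$-copy of $\CC(\sigma,D)$ for every $\eps>0$. For a full family one can take $D=(2,\dots,2)$.
\end{theorem}

\begin{remark}
The image of $\iota$ will be the whole connectedness locus of the renormalized family, see Proposition~\ref{prop:pert}. We do not claim that $\iota$ is continuous, and in view of \cite{In} this should not be expected when $\sigma\neq\id$.
\end{remark}

\begin{theorem}\label{thm:class}
A polynomial of degree at least $2$ with connected Julia set is universal for a full family if and only if it is a composition of at most $\kappa$ quadratic polynomials.
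\end{theorem}

The failure of universality is not due to primitivity, and it takes place on a dense open subset of $\Bif_\kappa$.

\begin{complement}\label{cpl}
Let $g$ be a polynomial that is not a composition of quadratic polynomials. In a full family, consider the limits of sequences of maps having renormalizations hybrid equivalent to $g$, with periods tending to infinity. The set of these limits meets $\Bif_\kappa$ in a nowhere dense subset of $\Bif_\kappa$.
\end{complement}

If the multiplier of a cycle is a primitive $q$-th root of unity, each of its points has $\nu q$ attracting axes for some $\nu\geq1$. We then say that the cycle has \emph{$\nu$ cycles of petals}.

\begin{theorem}\label{thm:parab}
Let $\omega$ be a root of unity. Let $\mathcal P_k(\omega)\subset\Lambda$ be the set of parameters having a cycle of multiplier $\omega$ with exactly $k$ cycles of petals. In every holomorphic family,
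\[\Bif_k\subset\ov{\mathcal P_k(\omega)}.\]
In a full family, equality holds for all $1\leq k\leq\kappa$.
\end{theorem}

\section{Tools}

We gather here the known results that we use, together with a few elementary lemmas.

\subsection{Preperiodic critical points}\label{sub:mis}

Let $p(\lambda)$ be a repelling fixed point of $f_\lambda^r$, of multiplier $\rho(\lambda)$, depending holomorphically on $\lambda$ in a small open set. Its \emph{Poincar\'e function} is a map $L=L_\lambda:\C\to\wh\C$, holomorphic in $(\lambda,u)$, such that
\[L(0)=p,\qquad L'(0)\neq0,\qquad f^r(L(u))=L(\rho u).\]
Here and below we often omit $\lambda$. We write $L^{-1}$ for the local inverse at $p$. By Nevanlinna's theorem on totally ramified values \cite{Ha}, all points of $\wh\C$ but at most four have a simple preimage under $L$.

Suppose that $c_1,\dots,c_k$ are critical points depending holomorphically on $\lambda$ and that, at $\lambda_0$, the point $f^m(c_i)=p_i$ is periodic and repelling, with Poincar\'e function $L_i$. We say that the $c_i$ \emph{fall transversely} on the $p_i$ if the map
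\[\lambda\mapsto\big(L_i^{-1}(f^m(c_i))\big)_{1\leq i\leq k}\]
is a submersion at $\lambda_0$. This is preserved when $m$ is increased.

\begin{theorem}[Dujardin \cite{Du1}]\label{thm:Duj}
Assume that the critical points are holomorphic functions of the parameter. Then every point of $\Bif_k$ is a limit of parameters at which $k$ critical points fall transversely on repelling periodic points.
\end{theorem}

The assumption holds locally outside a proper analytic subset of $\Lambda$, which has no mass for $T^k$. So the conclusion holds in every family.

\begin{lemma}\label{lem:avoid}
Let $H\not\equiv0$ be holomorphic near $0\in\C^k$. For $M$ large enough, $H$ has no zero in
\[\Omega_M=\big\{0<|\chi_1|<1/M,\ \ 0<|\chi_{i+1}|<|\chi_i|^M\text{ for }i<k\big\}.\]
\end{lemma}
\begin{proof}
We show by induction on $k$ that $|H|\geq|\chi_k|^s$ on $\Omega_M$ for some $s$ and $M$. This is clear for $k=1$. For $k>1$, write
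\[H=\chi_k^a\big(H_0(\chi_1,\dots,\chi_{k-1})+O(\chi_k)\big),\qquad H_0\not\equiv0.\]
By induction $|H_0|\geq|\chi_{k-1}|^s$. For $M$ large this gives $|H|\geq\frac12|\chi_k|^a|\chi_{k-1}|^s\geq|\chi_k|^{a+1}$ on $\Omega_M$.
\end{proof}

We will also use the following consequence of the Cauchy estimates and of the contraction principle. If a holomorphic map $\Theta$ from a given polydisk centred at $0$ to $\C^k$ is uniformly small enough, then it has a unique fixed point. This point depends holomorphically on $\Theta$, and $\id-\Theta$ is a local isomorphism there.

Finally, given a scheme and numbers $B_i\in\C$, the system $B_i+D_iS_i=S_{\sigma(i)}$ has the solution
\begin{equation}\label{eq:scale}
S_i=-\sum_{j\geq0}\frac{B_{\sigma^j(i)}}{D_iD_{\sigma(i)}\cdots D_{\sigma^j(i)}}.
\end{equation}
It follows that a composition of $k$ unicritical polynomials is affinely conjugate to a return map of some $P_\xi$, with $\sigma$ a $k$-cycle. Indeed, translate each critical point to $0$, call $e^{B_i}$ the leading coefficients, and rescale the $i$-th plane by $e^{S_i}$.

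\subsection{Quasiconformal maps}

A Beltrami coefficient $\mu$ on $\C$ with compact support and $\|\mu\|<1$ is integrated by a unique quasiconformal homeomorphism $\psi$ such that $\psi(0)=0$ and $\psi(w)=w+O(1)$ at infinity. We say that $\psi$ is \emph{normalized}. The value $\psi(w)$ depends holomorphically on $\mu$. Moreover $\psi$ depends continuously on $\mu$ for almost everywhere convergence, as long as the supports stay bounded and the norms stay away from $1$ \cite{AB}.

\begin{lemma}\label{lem:qc}
If $\mu$ is supported in $\ov\D_s$, then $\|\psi-\id\|\leq5s\|\mu\|$.
\end{lemma}
\begin{proof}
Let $\psi^0$ be the solution of the form $w+O(1/w)$. It is univalent outside $\ov\D_s$, so $\psi^0(\ov\D_s)\subset\ov\D_{2s}$. Thus $|\psi^0-\id|\leq3s$ on $\ov\D_s$, and everywhere by the maximum principle. As $\psi=\psi^0-\psi^0(0)$, we get $\|\psi-\id\|\leq5s$. Now apply the Schwarz lemma to the coefficients $t\mu/\|\mu\|$, $t\in\D_1$.
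\end{proof}

\begin{theorem}[Douady--Hubbard {\cite[Chapter~I]{DH}}]\label{thm:DH}
A hybrid equivalence between two polynomials with connected Julia sets coincides on the filled Julia set with an affine conjugacy.
\end{theorem}

\begin{theorem}[Earle--Hamilton \cite{EH}]\label{thm:EH}
A holomorphic map from the unit ball of a complex Banach space to a concentric ball of smaller radius has a unique fixed point.
\end{theorem}

\subsection{Neutral cycles in full families}\label{sub:neutral}

Give \emph{weight} $1$ to an irrationally neutral cycle, and weight $\nu$ to a parabolic cycle with $\nu$ cycles of petals. We use three facts about a full family $\Lambda$.
\begin{enumerate}
\item[(N1)] The total weight of the neutral cycles of a map is at most $\kappa$. This is the Fatou--Shishikura inequality \cite{Sh,Ep}.
\item[(N2)] Consider an irreducible quasi-projective family whose members are not all conjugate and are not Latt\`es maps. Then some cycle has a non-constant multiplier that crosses the unit circle \cite{Mc1,MSS}.
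\item[(N3)] Suppose that $f_\lambda$ has $k$ distinct irrationally neutral cycles, and that the set of nearby parameters where their multipliers keep the same values has codimension $k$. Then $\lambda\in\Bif_k$ (\cite{BB}, see also \cite{Du2}).
\end{enumerate}

A \emph{marked space} is the algebraic set of the $(f,z_1,\dots,z_j)$ with $f\in\Lambda$ and $f^{n_i}(z_i)=z_i$, for given integers $n_i$. It is finite over $\Lambda$ and has pure dimension $\dim\Lambda$.

\begin{lemma}\label{lem:codim}
Let $Y$ be an irreducible quasi-projective subvariety of a marked space, on which the marked cycles have constant multipliers. Assume that at a general point of $Y$ these cycles are distinct and have total weight at least $w\geq1$. Then $Y$ has codimension at least $w$.
\end{lemma}
\begin{proof}
We use descending induction on $w$. For $w>\kappa$ there is no such $Y$, by (N1). Let $w\leq\kappa$ and suppose that $Y$ has codimension less than $w$. Replace $Y$ by a smooth Zariski open subset on which the assumption holds at every point.

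Conjugacy classes have codimension $\kappa$, and Latt\`es maps have no neutral cycle, so (N2) applies to $Y$. Mark the cycle that it provides and fix its multiplier at an irrationally neutral value. This cycle differs from those already marked, because its multiplier is not constant on $Y$. We obtain a variety of codimension less than $w+1$ and of weight at least $w+1$, contrary to the induction hypothesis.
\end{proof}

\section{Proof of the main theorem}

\subsection{Outline of the proof}

We first study the small perturbations of the family $P_\xi$, and prove that their connectedness locus is in bijection with $\CC(\sigma,D)$ by hybrid equivalences (Proposition~\ref{prop:pert}). The parameter $\xi$ is kept fixed during the argument, so the discontinuity of straightening does not interfere.

We then move from the parameter given by Theorem~\ref{thm:Duj} to a similar one, near which the local degrees along the critical orbits are constant.

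Finally we let the $i$-th critical orbit spend a long time near a repelling cycle and come back near the $\sigma(i)$-th critical point. After rescaling, the corresponding iterates form a small perturbation of the family $P_\xi$. For one critical point this rescaling goes back to \cite{DH,EE,Mc2}, and for $\sigma=\id$ it is used in \cite{Ga}.

\subsection{Perturbations of a scheme}

Fix a scheme, write $\CC=\CC(\sigma,D)$ and let $R=10^4$. An \emph{$\eps$-perturbation} is a family of maps
\[F_{\eta,i}(w)=\theta_{\eta,i}(w^{D_i}+\eta_i),\qquad\eta\in\Delta,\]
where $\theta_{\eta,i}(u)$ is holomorphic in $(\eta,u)\in\Delta\times\D_{6R}$ and $|\theta_{\eta,i}(u)-u|\leq\eps$. The map $F_{\eta,i}$ goes from a subset of the $i$-th plane to the $\sigma(i)$-th plane. Let $\CC_F$ be the set of $\eta\in\Delta$ for which the orbits of the $k$ points $0$ stay in $\D_3$.

\begin{proposition}\label{prop:pert}
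If $\eps$ is small enough, depending only on the scheme, there is a bijection $\iota:\CC\to\CC_F$ with the following properties. For every $\xi\in\CC$ we have $\|\iota(\xi)-\xi\|\leq2\eps$, and there are quasiconformal homeomorphisms $\psi_i$ of $\C$, with $\|\psi_i-\id\|\leq\eps$ and $\bar\partial\psi_i=0$ almost everywhere on $K_i(\xi)$, such that
\[\psi_{\sigma(i)}\circ P_{\xi,i}=F_{\iota(\xi),i}\circ\psi_i\quad\text{on }P_{\xi,i}^{-1}(\D_{2R}).\]
\end{proposition}

\begin{proof}
Assume $\eps\leq1/4$. By Rouch\'e's theorem, $\theta_{\eta,i}$ has an inverse on $\D_{5R}$, holomorphic in both variables and within $\eps$ of the identity. Let
\[A=\{R<|u|<4R\},\qquad S=\{2R\leq|u|\leq3R\}.\]
Choose a smooth function $\tau:\C\to[0,1]$, equal to $1$ on $\ov\D_{2R}$ and to $0$ outside $\D_{3R}$, with $|\nabla\tau|\leq2/R$.

\medskip\noindent\textit{1. A fixed point problem.}
Fix $\xi\in\CC$ and write $P_i=P_{\xi,i}$, $K_i=K_i(\xi)$. Let $(g,e)$ belong to the unit ball of $H^\infty(A)^k\times\C^k$, and put $\eta=\xi+e\in\Delta$.

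Let $\nu_i$ be the Beltrami coefficient of $h_i=\id+\tau g_i$ on $S$, extended by $0$. On $S$ the Cauchy estimate gives $|g_i'|\leq\|g\|/R$. So $|\bar\partial h_i|\leq\|g\|/R$ and $|\partial h_i-1|\leq2\|g\|/R$, whence $\|\nu_i\|\leq2\|g\|/R$. Define
\[\mu_i=\sum_{j\geq0}\big(P_{\sigma^j(i)}\circ\cdots\circ P_i\big)^*\nu_{\sigma^j(i)},
\qquad\text{so that}\qquad\mu_i=P_i^*(\nu_i+\mu_{\sigma(i)}).\]
An orbit of $P_\xi$ meets $S$ at most once, and escapes if it does. So the terms of the sum have disjoint supports, $\|\mu_i\|\leq2\|g\|/R$, and $\mu_i$ vanishes on $K_i$. It also vanishes outside $\ov\D_{2\sqrt R}$, and it depends holomorphically on $g$.

Let $\psi_i=\psi_i[g]$ be the normalized map that integrates $\mu_i$. It is holomorphic on $A$, and by Lemma~\ref{lem:qc}
\[\|\psi_i-\id\|\leq20\|g\|/\sqrt R\leq\|g\|/4.\]
Define $\Phi_\xi(g,e)=(\hat g,\hat e)$ by
\[\hat g_i=\big(\theta_{\eta,i}^{-1}\circ\psi_{\sigma(i)}-\id\big)\big|_A,\qquad
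\hat e_i=\theta_{\eta,i}^{-1}\big(\psi_{\sigma(i)}(\xi_i)\big)-\xi_i.\]
Then $\|\Phi_\xi(g,e)\|\leq\|g\|/4+\eps\leq1/2$. The map $\Phi_\xi$ is bounded and its point evaluations are holomorphic, so it is holomorphic. By Theorem~\ref{thm:EH} it has a unique fixed point $(g,e)$. The last inequality shows that this point has norm at most $2\eps$. We set
\[\iota(\xi)=\eta=\xi+e.\]

\medskip\noindent\textit{2. The fixed point gives a conjugacy.}
Define
\begin{equation}\label{eq:phi}
\phi_i=\theta_{\eta,i}^{-1}\circ\psi_{\sigma(i)}\ \text{on }\D_{2R},\qquad\phi_i=h_i\ \text{on }S,\qquad\phi_i=\id\ \text{elsewhere}.
\end{equation}
These formulas match because $\hat g=g$. The map $\phi_i$ is quasiregular and is the identity near infinity, so it is a quasiconformal homeomorphism. Its Beltrami coefficient is $\nu_i+\mu_{\sigma(i)}$. Since $\hat e=e$, we have $\phi_i(\xi_i)=\eta_i$.

Therefore $\phi_i\circ P_i\circ\psi_i^{-1}-\eta_i$ is an entire function, equivalent to $w^{D_i}$ at infinity, whose only zero is $0$. It is thus equal to $w^{D_i}$:
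\begin{equation}\label{eq:conj}
\phi_i\circ P_i=(\psi_i)^{D_i}+\eta_i\quad\text{on }\C.
\end{equation}
Composing with $\theta_{\eta,i}$ gives the announced conjugacy.

The maps $\phi_i$ and $\psi_i$ are within $2\eps$ of the identity. So by \eqref{eq:K} and \eqref{eq:conj}, $\psi_i(K_i)$ is exactly the set of points whose $F_\eta$-orbit stays in $\D_3$. In particular $\eta\in\CC_F$.

\medskip\noindent\textit{3. The map $\iota$ is injective.}
Suppose that $\iota(\xi)=\iota(\tilde\xi)$, with conjugacies $\psi_i$ and $\tilde\psi_i$. By the last paragraph, $H_i=\tilde\psi_i^{-1}\circ\psi_i$ maps $K_i(\xi)$ to $K_i(\tilde\xi)$. It is a hybrid equivalence between the return maps at $i$. These are monic and centred, of some degree $N$. By Theorem~\ref{thm:DH}, $H_i(w)=\zeta w$ on $K_i(\xi)$, where $\zeta^{N-1}=1$.

As $\|H_i-\id\|\leq2\eps$, \eqref{eq:K} gives $|\zeta-1|\leq2\eps$. So $\zeta=1$ if $\eps$ is small. Now $H_{\sigma(i)}$ sends the critical value $\xi_i\in K_{\sigma(i)}(\xi)$ to $\tilde\xi_i$. Hence $\xi=\tilde\xi$.

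\medskip\noindent\textit{4. The map $\iota$ is onto.}
Let $\eta\in\CC_F$ and write $\theta_i=\theta_{\eta,i}$. We straighten $F_\eta$, then modify the conjugacy to obtain a fixed point of $\Phi_\xi$. The implicit constants below depend only on the scheme.

Replace $\theta_i$ by the quasiconformal map $\id+\tau\cdot(\theta_i-\id)$. This turns $F_\eta$ into a quasiregular map $\wt F$ of the $k$ planes, and each orbit meets at most once the set where $\wt F$ is not holomorphic. Pulling back the standard structure from a neighbourhood of infinity, we get an invariant Beltrami coefficient. It has norm $O(\eps)$, is supported in $\ov\D_{2\sqrt R}$, and is zero on the bounded orbits. Let $Q_i$ be the inverses of the normalized integrating maps. Then $Q_{\sigma(i)}^{-1}\circ\wt F_i\circ Q_i$ is a monic polynomial whose only critical point is $0$. It is thus $P_i=P_{\xi,i}$ for some $\xi$. We have $\xi\in\CC$, $\|\xi-\eta\|=O(\eps)$ and $\|Q_i-\id\|=O(\eps)$.

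For $|w|>R/4$, let
\[\psi_i^\infty(w)=w\big(1+(\xi_i-\eta_i)w^{-D_i}\big)^{1/D_i},\]
and let $g_i=\theta_i^{-1}\circ\psi^\infty_{\sigma(i)}-\id$ on $A$. Then $\|g\|=O(\eps)$. For $|w|>R/4$, both $Q_i$ and $\psi_i^\infty$ are holomorphic and within $O(\eps)$ of the identity. A cut-off therefore gives a normalized map $\Psi_i^0$, with Beltrami coefficient $O(\eps)$, equal to $Q_i$ on $\D_{R/2}$ and to $\psi_i^\infty$ outside $\D_R$.

Let $V_i^j$ be the set of points of the $i$-th plane whose $j$-th image under $P_\xi$ lies in $\D_{R/2}$. As $\xi\in\CC$, it is a topological disk, and $K_i(\xi)\subset V_i^j\subset\D_{R/2}$. We construct by induction normalized maps $\Psi_i^j$, equal to $Q_i$ on $V_i^j$ and to $\psi^\infty_i$ outside $\D_R$.

Given the $\Ps i_i^j$, define $\phi_i^j$ by \eqref{eq:phi}, with $\Psi^j$ in place of $\psi$. It is a quasiconformal homeomorphism and $\phi_i^j(\xi_i)=\theta_i^{-1}(Q_{\sigma(i)}(\xi_i))=\eta_i$. So it has a normalized lift $\Psi_i^{j+1}$ satisfying
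\[\big(\Psi_i^{j+1}\big)^{D_i}+\eta_i=\phi_i^j\circ P_i.\]
This lift equals $\psi_i^\infty$ outside $\D_R$. Its Beltrami coefficient is the pull-back of that of $\phi_i^j$, so it is $O(\eps)$ uniformly in $j$. By Lemma~\ref{lem:qc}, $\|\Psi_i^{j+1}-\id\|=O(\eps)$, again uniformly. On the connected set $V_i^{j+1}\setminus\{0\}$ the maps $\Psi_i^{j+1}$ and $Q_i$ have the same $D_i$-th power, so their ratio is a constant root of unity. Evaluating at a point of $K_i(\xi)\setminus\D_1$ shows that this constant is $1$. This completes the induction.

The Beltrami coefficient of $\Psi_i^j$ is zero almost everywhere on $K_i(\xi)$. At almost every escaping point, it is equal for $j$ large to the coefficient $\mu_i$ that Step~1 associates to $g$. Hence $\Psi_i^j\to\psi_i[g]$. It follows that $\psi_i[g]=\psi_i^\infty$ on $A$ and $\psi_i[g]=Q_i$ on $K_i(\xi)$. This shows that $(g,\eta-\xi)$ is fixed by $\Phi_\xi$. By uniqueness, $\eta=\iota(\xi)$.
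\end{proof}

\subsection{Choice of a parameter}

From now on $W$ and $\sigma$ are as in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:param}
There are a $k$-dimensional submanifold $X\subset W$ and a point $\lambda_1\in X$, critical points $c_i$, points $a_i$ and repelling periodic points $q_i$ depending holomorphically on $\lambda\in X$, and integers $N<\ell_i$, with the following properties. We call $M_i$ the Poincar\'e function of $q_i$.
\begin{enumerate}
\item[(i)] $f^N(a_i)=c_i$, and the functions $x_i=M_i^{-1}(f^{\ell_i}(a_i))$ form a coordinate system on $X$ centred at $\lambda_1$.
\item[(ii)] The local degree $D_i\geq2$ of $f^{\ell_i}$ at $a_i$ is constant on $X$. For a full family, $D_i=2$.
\item[(iii)] There is a holomorphic function $y_i$ on $X$ with $M_i(y_i)=a_{\sigma(i)}$ and $M_i'(y_i)\neq0$.
\item[(iv)] At $\lambda_1$, if $f^j(a_i)=c_l$ with $j\geq0$, then $l=i$ and $j=N$.
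\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:Duj} there is $\lambda_0\in W$ at which critical points $c_1,\dots,c_k$ fall transversely on repelling periodic points $p_i=f^m(c_i)$. Let $r$ be a common period of the $p_i$, let $\rho_i$ be their multipliers under $f^r$ and $L_i$ their Poincar\'e functions. We work in a small neighbourhood of $\lambda_0$ in $W$. There, we complete the functions $\chi_i=L_i^{-1}(f^m(c_i))$ into coordinates $(\chi,t)$ centred at $\lambda_0$.

Choose repelling periodic points $q_i\neq p_i$ so close to $p_i$ that $q_i=L_i(b_i)$, with $b_i\neq0$ in a disk around $0$ on which $L_i$ is univalent. At $\lambda_0$ the point $c_i$ is in the Julia set, so it is not exceptional. We can thus fix $N$ such that each set $f^{-N}(c_i)$ has at least five points, at $\lambda_0$ and hence nearby.

There is a holomorphic function $H\not\equiv0$ such that, on the set $\{H\neq0\}$:
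\begin{enumerate}
\item[(a)] the points of $f^{-N}(c_i)$ are locally holomorphic functions of $\lambda$, and the local degree of $f^{N+m}$ at each of them is locally constant;
\item[(b)] $f^j(c_i)\neq c_l$ for $i\neq l$ and $0\leq j\leq m$;
\item[(c)] in the case of a full family, the critical points are simple and none of them is mapped to a critical point by $f^j$ for $1\leq j\leq N+m$.
\end{enumerate}
Indeed each condition holds outside a proper analytic subset. For (b), an identity $f^j(c_i)\equiv c_l$ would make $\chi_l$ vanish wherever $\chi_i$ does, which contradicts transversality.

Fix a small $t$ such that $H(\cdot,t)\not\equiv0$, and restrict to the corresponding slice, a polydisk in the variable $\chi$. We may assume that on this slice $1<\rho_-\leq|\rho_i|\leq\rho_+$ and that $b_i$ is bounded away from $0$ and $\infty$. If the integers $n_1,\dots,n_k$ are large, the system
\[\chi_i=\rho_i(\chi)^{-n_i}\,b_i(\chi),\qquad1\leq i\leq k,\]
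has a unique solution $\lambda_1$, near which the functions $\chi_i-\rho_i^{-n_i}b_i$ are coordinates. Up to constant factors, $|\chi_i(\lambda_1)|$ lies between $\rho_+^{-n_i}$ and $\rho_-^{-n_i}$. Choosing $n_1$ large, then $n_2$ much larger, and so on, we put $\lambda_1$ in the set $\Omega_M$ of Lemma~\ref{lem:avoid}. So $H(\lambda_1)\neq0$.

Let $\ell_i=N+m+rn_i$. On the slice,
\[f^{m+rn_i}(c_i)=L_i(\rho_i^{n_i}\chi_i).\]
At $\lambda_1$ this point is $q_i$, and near $\lambda_1$ its image by $M_i^{-1}$ is the product of $\chi_i-\rho_i^{-n_i}b_i$ by a non-vanishing function. At $\lambda_1$, the univalence of $L_i$ shows that $f^{rn_i}$ is locally injective at $f^m(c_i)$. Since $q_i$ is repelling, the forward orbit of $f^m(c_i)$ contains no critical point.

At $\lambda_1$, one of the five or more points of $f^{-N}(c_{\sigma(i)})$ has a simple preimage $y_i$ under $M_i$. Call this point $a_{\sigma(i)}$. By (a) and the implicit function theorem, $a_{\sigma(i)}$ and $y_i$ can be followed holomorphically on a neighbourhood $X$ of $\lambda_1$ in the slice. This gives (i) and (iii). Point (ii) follows from (a) and (c).

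For (iv), an equality $f^j(a_i)=c_l$ with $(l,j)\neq(i,N)$ would either make $c_i$ periodic, or put one of the points $c_i$, $c_l$ ($l\neq i$) on the orbit of the other. The first case is impossible because $c_i$ falls on a repelling cycle. The second is excluded by (b) during the first $m$ iterates, and by the absence of critical points afterwards.
\end{proof}

\subsection{Rescaling and conclusion}

We take for $D$ the list given by Proposition~\ref{prop:param}, and for $X$ a small polydisk in the coordinates $x$. Let $s$ be a common period of the $q_i$ and $\gamma_i$ their multipliers under $f^s$.

By (ii) there is a local coordinate $z_i$ centred at $a_i$, depending holomorphically on $x$, such that
\[M_i^{-1}\circ f^{\ell_i}=x_i+z_i^{D_i}.\]
Hence for all $n\geq0$, near $a_i$,
\begin{equation}\label{eq:long}
f^{\ell_i+sn}=M_i\big(\gamma_i^n(x_i+z_i^{D_i})\big).
\end{equation}
By (iii) there is a non-vanishing holomorphic function $\beta_i$ on $X$ such that
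\begin{equation}\label{eq:back}
z_{\sigma(i)}\big(M_i(y_i+v)\big)=\beta_iv+O(v^2).
\end{equation}
After shrinking $X$, the error term is uniform, the functions $y_i$ and $\log\beta_i$ are bounded, and $\inf|\gamma_i|>1$.

Apply \eqref{eq:scale} with $B_i=\log\beta_i+n\log\gamma_i$ and put $\alpha_i=e^{S_i}$. These are holomorphic functions on $X$ that satisfy
\begin{equation}\label{eq:alpha}
\beta_i\,\gamma_i^n\,\alpha_i^{D_i}=\alpha_{\sigma(i)}.
\end{equation}
They tend uniformly to $0$ as $n\to\infty$. So for $n$ large and $\eta\in\Delta$, the system
\begin{equation}\label{eq:E}
x_i=\gamma_i^{-n}y_i+\alpha_i^{D_i}\eta_i,\qquad1\leq i\leq k,
\end{equation}
has a unique solution $x=E_n(\eta)$ in $X$. The map $E_n$ is holomorphic and tends uniformly to $\lambda_1$. It is an embedding, because \eqref{eq:E} expresses $\eta$ as a holomorphic function of $x$.

At the parameter $E_n(\eta)$, use the coordinate $w=z_i/\alpha_i$ near $a_i$. By \eqref{eq:alpha} and \eqref{eq:E},
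\[\gamma_i^n(x_i+z_i^{D_i})=y_i+\frac{\alpha_{\sigma(i)}}{\beta_i}\,(w^{D_i}+\eta_i).\]
By \eqref{eq:long}, the map $f^{\ell_i+sn}$ therefore reads $w\mapsto\theta_{\eta,i}(w^{D_i}+\eta_i)$, where, by \eqref{eq:back},
\[\theta_{\eta,i}(u)=\frac1{\alpha_{\sigma(i)}}\,z_{\sigma(i)}\Big(M_i\Big(y_i+\frac{\alpha_{\sigma(i)}}{\beta_i}u\Big)\Big)=u+O(\alpha_{\sigma(i)}u^2).\]
This is an $\eps_n$-perturbation, with $\eps_n\to0$.

Let $\iota_n$ be given by Proposition~\ref{prop:pert}. Take $\xi\in\CC(\sigma,D)$, an index $l$ and $f=f_{E_n(\iota_n(\xi))}$. The return map of $P_\xi$ at $l$ has a polynomial-like restriction with range $\D_R$. The map $\psi_l$ is a hybrid equivalence from this restriction to a renormalization of $f$. The period of the latter is the sum of the $\ell_i+sn$ over the cycle of $l$, so it tends to infinity.

It remains to prove that this renormalization is primitive for $n$ large. Call $K$ its filled Julia set, and call \emph{pieces} the iterates of $K$ over one period. At the parameter $\lambda_1$, let $Y_i$ be the compact set made of the cycle of $q_i$ and of the points
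\[f^j\big(M_i(\gamma_i^{-h}y_i)\big),\qquad h\geq1,\quad0\leq j<s.\]
It contains no critical point, because $M_i'(y_i)\neq0$. Consider a point $z$ with $|w|\leq3$ in the rescaled coordinate at $a_i$. As $n\to\infty$, the point $f^j(z)$ tends to $f^j_{\lambda_1}(a_i)$ for $0\leq j<\ell_i$. For $\ell_i\leq j<\ell_i+sn$, its distance to $Y_i$ tends to $0$. Both limits are uniform in $j$, $z$ and $\xi$.

By (iv), there is thus a neighbourhood of $c_l$ that, for $n$ large, contains the piece $f^N(K)$ and meets no other piece. If two pieces intersected, a suitable iterate of $f$ would show that $f^N(K)$ meets another piece. So the pieces are pairwise disjoint. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{The universal polynomials}

We prove here Theorem~\ref{thm:class} and Complement~\ref{cpl}. The family is a full one.

\subsection{Compositions of quadratic polynomials are universal}

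Let $g$ be a composition of $m\leq\kappa$ quadratic polynomials, with connected Julia set. Let $\sigma$ be a permutation of $\{1,\dots,\kappa\}$ made of one $m$-cycle and of fixed points, and let $D=(2,\dots,2)$. By the end of Section~\ref{sub:mis}, $g$ is affinely conjugate to a return map of $P_\xi$ for some $\xi\in\CC(\sigma,D)$; at the remaining indices we take $\xi_i=0$. Theorem~\ref{thm:main} with $k=\kappa$ shows that $g$ is universal.

\subsection{Renormalizations of high period are small}

Let us call \emph{Misiurewicz} a map all of whose critical points fall on repelling cycles. By Theorem~\ref{thm:Duj}, and because $T^\kappa$ gives no mass to proper analytic subsets, the Misiurewicz maps with simple critical points accumulate on every point of $\Bif_\kappa$. Those given by Theorem~\ref{thm:Duj} themselves belong to $\Bif_\kappa$ \cite{DF,BE}.

Distances are spherical. The counting argument in the next proof is the one that Kato \cite{Ka} uses for continuum-wise expansive maps.

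\begin{lemma}\label{lem:small}
Let $f_0$ be a Misiurewicz map and let $\delta>0$ be small. There are an integer $L$ and a neighbourhood of $f_0$ with the following property. If a map $f$ of this neighbourhood has a renormalization of period $n$ and degree $e$ with $n>L\log_2e$, then all the iterates of its filled Julia set have diameter less than $\delta$.
\end{lemma}
\begin{proof}
The map $f_0$ expands an orbifold metric near its Julia set $J_0$ \cite[\S19]{Mi2}. So for $\delta$ small there is $L$ such that, for each ball $B$ of radius $3\delta$ centred on $J_0$, the components of $f_0^{-L}(B)$ have diameter less than $\delta/3$.

Let $Z_f$ be the sphere in the case of $\Rat_d$, and the filled Julia set of $f$ in the case of $\Poly_d$. Then $Z_{f_0}=J_0$, and $Z_f$ is upper semicontinuous in $f$. We take $f$ so close to $f_0$ that $Z_f$ lies in the $\delta$-neighbourhood of $J_0$ and that $f^L$ is within $\delta$ of $f_0^L$. If $Y\subset Z_f$ is a continuum with $\diam f^L(Y)<\delta$, then $f_0^L(Y)$ lies in a ball $B$ as above. Therefore
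\begin{equation}\label{eq:exp}
\diam Y\geq\delta/3\quad\Longrightarrow\quad\diam f^L(Y)\geq\delta.
\end{equation}

A continuum of diameter at least $\delta$ contains two continua of diameter at least $\delta/3$ at distance at least $\delta/3$ from each other. To see this, take two of its points at distance at least $\delta$, and the components containing them of the intersections with the closed balls of radius $\delta/3$ around them.

Let $K\subset Z_f$ be the filled Julia set of the renormalization, and suppose that $\diam f^j(K)\geq\delta$ for some $j$. Applying the last remark and \eqref{eq:exp} alternately, we find for every $m$ a set of $2^m$ points of $f^j(K)$ whose first $m$ iterates under $f^L$ are $\delta/3$-separated. So the topological entropy of $f$ on $\bigcup_jf^j(K)$ is at least $(\log2)/L$.

On the other hand $f^n$ has entropy $\log e$ on $K$, by straightening and \cite{Ly}, and its restriction to each $f^j(K)$ is a factor of its restriction to $K$. So the entropy above equals $(\log e)/n$. Hence $n\leq L\log_2e$.
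\end{proof}

\subsection{End of the classification}

\begin{lemma}\label{lem:dec}
Let $f^n:U'\to U$ be a renormalization with filled Julia set $K$, hybrid equivalent to a polynomial $g$. Assume that the critical points of $f$ are simple and that each set $f^j(K)$ contains at most one of them. Then $g$ is a composition of $m$ quadratic polynomials, where $m$ is the number of $j\in\{0,\dots,n-1\}$ for which $f^j(K)$ contains a critical point.
\end{lemma}
\begin{proof}
Replacing $U$ by one of its pull-backs, we may assume that the hybrid equivalence $\varphi$ is defined on $U$. Let $U_j=f^j(U')$. As $f^n:U'\to U$ is proper, so is each map $f:U_j\to U_{j+1}$; see for instance \cite[Section~4.5]{CR}. The set $U_j$ is a plane domain and a proper image of a disk. So its fundamental group is finite, hence trivial.

The critical points of $f^n$ in $U'$ belong to $K$, so those of $f$ in $U_j$ belong to $f^j(K)$. By the Riemann--Hurwitz formula, $m$ of the maps $f:U_j\to U_{j+1}$ have degree $2$ and the others have degree $1$.

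The disk $\varphi(U)$ contains the set $V$ of critical values of $g$. Over $\varphi(U)\setminus V$, the covering $g$ is thus a tower of $m$ double coverings. The inclusion of $\varphi(U)\setminus V$ in $\C\setminus V$ is a homotopy equivalence, so the same is true over $\C\setminus V$. After filling in the punctures, the intermediate surfaces are holomorphic images of the sphere, hence spheres. Each has a single point above $\infty$. The $m$ factors are therefore quadratic polynomials in suitable coordinates.
\end{proof}

Let $f_0\in\Bif_\kappa$ be a Misiurewicz map with simple critical points. Take $\delta$ small, and less than half the least distance between two of these points. Suppose that $f_0$ is a limit of maps having renormalizations hybrid equivalent to $g$, with periods tending to infinity. Lemma~\ref{lem:small} shows that Lemma~\ref{lem:dec} applies to all but finitely many of them. So $g$ is a composition of $m$ quadratic polynomials. If the renormalizations are primitive, no critical point lies in two of the sets $f^j(K)$, and so $m\leq\kappa$. This proves Theorem~\ref{thm:class}.

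The set of limits in Complement~\ref{cpl} is closed and contains none of the maps $f_0$ above. These are dense in $\Bif_\kappa$, so the complement follows.\qed

\section{Degenerate parabolic cycles}

This section proves Theorem~\ref{thm:parab}. Let $\omega$ be a primitive $q$-th root of unity. For a germ $G$ fixing $0$, let $A_0(G)=G'(0)-\omega$. For $j\geq1$, let $A_j(G)$ be the coefficient of $u^{jq+1}$ in $G^q(u)$. When $G'(0)=\omega$, the order of vanishing of $G^q-\id$ is congruent to $1$ modulo $q$ \cite[\S10]{Mi2}. So the equations
\[A_0=\dots=A_{j-1}=0\]
say that the multiplier is $\omega$ and that there are at least $j$ cycles of petals.

\subsection{Density}

\begin{lemma}\label{lem:model}
If $\sigma$ is a $k$-cycle, then for every $D$ there is $\xi\in\CC(\sigma,D)$ whose return map has a fixed point of multiplier $\omega$ with exactly $k$ cycles of petals.
\end{lemma}
\begin{proof}
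We may assume that $\sigma(i)=i+1$ modulo $k$. For $t\in\C^k$, let
\[G_t=\omega\cdot g_k\circ\cdots\circ g_1,\qquad g_i(u)=\frac{(1+t_iu)^{D_i}-1}{D_it_i}.\]
Each $g_i$ is a polynomial in $(t_i,u)$, equal to the identity when $t_i=0$. We have $G_{ct}(u)=c^{-1}G_t(cu)$ for $c\neq0$. So for $j\geq1$, $A_j(G_t)$ is a homogeneous polynomial in $t$, of degree $jq$. The $k-1$ polynomials $A_1,\dots,A_{k-1}$ thus have a common zero $t\neq0$ in $\C^k$.

For this $t$, the polynomial $G_t$ has degree at least $2$ and has at least $k$ cycles of petals at $0$. By Fatou's theorem, each of these attracts a critical value. But each factor with $t_i\neq0$ contributes one critical value, and the other factors contribute none. Hence all the $t_i$ are non-zero, there are exactly $k$ cycles of petals, and all critical orbits are bounded. By the end of Section~\ref{sub:mis}, $G_t$ is affinely conjugate to a return map of $P_\xi$ for some $\xi\in\CC(\sigma,D)$.
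\end{proof}

Let $W$ be an open set that meets $\Bif_k$. Apply Theorem~\ref{thm:main} to a $k$-cycle, and take the point $\xi$ of Lemma~\ref{lem:model}. A hybrid equivalence preserves the multiplier and the number of petals of a parabolic point. The renormalization is primitive, so the exact period of this point under $f$ is the period of the renormalization. Therefore $W$ meets $\mathcal P_k(\omega)$. This is the first assertion of Theorem~\ref{thm:parab}.

\subsection{The reverse inclusion}

The family is now a full one. For $0\leq\nu\leq k$, let $\mathcal N_\nu$ be the set of maps that have $k-\nu$ distinct irrationally neutral cycles and, if $\nu\geq1$, a cycle of multiplier $\omega$ with exactly $\nu$ cycles of petals. Thus $\mathcal N_k=\mathcal P_k(\omega)$. By Lemma~\ref{lem:codim} and (N3), $\mathcal N_0\subset\Bif_k$. As $\Bif_k$ is closed, the following lemma ends the proof.

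\begin{lemma}
For $1\leq\nu\leq k$, we have $\mathcal N_\nu\subset\ov{\mathcal N_{\nu-1}}$.
\end{lemma}
\begin{proof}
Let $f\in\mathcal N_\nu$. Mark a point on each of the given cycles, and choose the coordinate so that these points are finite. Call $z$ the parabolic one and $n$ its exact period. In the marked space, fix the $k-\nu$ irrational multipliers and impose $A_0=\dots=A_{\nu-2}=0$ on the germ of $f^n$ at $z$. These are $k-1$ equations. An irreducible component $Y$ of their solution set passing through $f$ has codimension at most $k-1$.

If $A_{\nu-1}$ vanished identically on $Y$, the marked cycles would have total weight at least $k$ at a general point of $Y$. This is impossible by Lemma~\ref{lem:codim}. So there is a holomorphic disk $t\mapsto(f_t,z_t,\dots)$ in $Y$, with $f_0=f$, on which $A_{\nu-1}\neq0$ for $t\neq0$.

If $\nu=1$, the multiplier of $z_t$ is not constant. It takes irrationally neutral values for arbitrarily small $t$, and then $f_t\in\mathcal N_0$.

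Suppose that $\nu\geq2$. As a fixed point of $f_t^{nq}$, the point $z_t$ has multiplicity $\nu q+1$ for $t=0$ and $(\nu-1)q+1$ for $t\neq0$. So $q$ other fixed points of $f_t^{nq}$, counted with multiplicity, tend to $z$ as $t\to0$. For $0<j<q$ we have $\omega^j\neq1$, so $z_t$ is the only fixed point of $f_t^{nj}$ near $z$. The $q$ points therefore form a single cycle of $f_t^n$, and they are simple.

The multiplier of this cycle is a holomorphic function of $t\neq0$. It is different from $1$ and tends to $1$ as $t\to0$. It thus extends to a non-constant holomorphic function at $t=0$, and takes irrationally neutral values for arbitrarily small $t$. For these values, $f_t\in\mathcal N_{\nu-1}$.
\end{proof}

Theorem~\ref{thm:parab} is a topological statement, and we leave open its quantitative counterpart.

\begin{question*}
In a full family, do the conjugacy classes of maps having a cycle of period $n$ and multiplier $\omega$ with $\kappa$ cycles of petals equidistribute towards the bifurcation measure as $n\to\infty$?
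\end{question*}

\begin{thebibliography}{MSS}

\bibitem[AB]{AB} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960).

\bibitem[BB]{BB} G. Bassanelli and F. Berteloot, \emph{Bifurcation currents in holomorphic dynamics on $\mathbf P^k$}, J. Reine Angew. Math. 608 (2007).

\bibitem[BE]{BE} X. Buff and A. Epstein, \emph{Bifurcation measure and postcritically finite rational maps}, in Complex Dynamics: Families and Friends, A K Peters, 2009.

\bibitem[CR]{CR} A. Ch\'eritat and P. Roesch, \emph{Some invariant classes for parabolic renormalization in the multicritical case}, arXiv:2510.13305.

\bibitem[DeM]{DeM} L. DeMarco, \emph{Dynamics of rational maps: Lyapunov exponents, bifurcations, and capacity}, Math. Ann. 326 (2003).

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).

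\bibitem[Du1]{Du1} R. Dujardin, \emph{The supports of higher bifurcation currents}, Ann. Fac. Sci. Toulouse Math. 22 (2013), arXiv:1202.3249.

\bibitem[Du2]{Du2} R. Dujardin, \emph{Bifurcation currents and equidistribution on parameter space}, arXiv:1111.3989.

\bibitem[DF]{DF} R. Dujardin and C. Favre, \emph{Distribution of rational maps with a preperiodic critical point}, Amer. J. Math. 130 (2008).

\bibitem[EH]{EH} C. J. Earle and R. S. Hamilton, \emph{A fixed point theorem for holomorphic mappings}, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970.

\bibitem[EE]{EE} J.-P. Eckmann and H. Epstein, \emph{Scaling of Mandelbrot sets generated by critical point preperiodicity}, Comm. Math. Phys. 101 (1985).

\bibitem[Ep]{Ep} A. Epstein, \emph{Infinitesimal Thurston rigidity and the Fatou--Shishikura inequality}, Stony Brook IMS preprint, 1999.

\bibitem[Ga]{Ga} T. Gauthier, \emph{Higher bifurcation currents, neutral cycles and the Mandelbrot set}, Indiana Univ. Math. J. 63 (2014), arXiv:1304.0862.

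\bibitem[Ha]{Ha} W. K. Hayman, \emph{Meromorphic Functions}, Clarendon Press, 1964.

\bibitem[In]{In} H. Inou, \emph{Combinatorics and topology of straightening maps II: discontinuity}, preprint, 2009.

\bibitem[IK]{IK} H. Inou and J. Kiwi, \emph{Combinatorics and topology of straightening maps I: compactness and bijectivity}, Adv. Math. 231 (2012).

\bibitem[Ka]{Ka} H. Kato, \emph{Continuum-wise expansive homeomorphisms}, Canad. J. Math. 45 (1993).

\bibitem[Ly]{Ly} M. Lyubich, \emph{Entropy properties of rational endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems 3 (1983).

\bibitem[MSS]{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

\bibitem[Mc1]{Mc1} C. McMullen, \emph{Families of rational maps and iterative root-finding algorithms}, Ann. of Math. 125 (1987).

\bibitem[Mc2]{Mc2} C. McMullen, \emph{The Mandelbrot set is universal}, in The Mandelbrot Set, Theme and Variations, Cambridge Univ. Press, 2000.

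\bibitem[Mi1]{Mi1} J. Milnor, \emph{Hyperbolic components}, Contemp. Math. 573, Amer. Math. Soc., 2012.

\bibitem[Mi2]{Mi2} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem[SW]{SW} W. Shen and Y. Wang, \emph{Primitive tuning via quasiconformal surgery}, Israel J. Math. (2021).

\bibitem[Sh]{Sh} M. Shishikura, \emph{On the quasiconformal surgery of rational functions}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987).

\end{thebibliography}

\end{document}
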